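# Almost complex structures, contact structures and homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the existence of an almost complex structure or a contact structure on a closed smooth $n$–manifold depends only on the homeomorphism type if $n\le16$, and that it can depend on the smooth structure in every dimension $n\ge17$. We also determine when existence depends only on the homotopy type. For contact structures this happens exactly when $n\le 11$, and for almost complex structures exactly when $n=2,4,6$ or $10$.

## 1 Introduction

A closed manifold can be complex or symplectic only if it is almost complex. In odd dimensions, the work of Borman, Eliashberg and Murphy [6] shows that it carries a contact structure exactly when its tangent bundle is stably complex. These conditions concern the smooth tangent bundle, which a homeomorphism need not preserve. One can therefore ask whether they are properties of the underlying topological manifold, or even of its homotopy type.

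In low dimensions this can be read off from explicit formulas for the obstructions (eg [19, 22]). For contact structures, the best result of this kind is due to Crowley and Yang [11], who proved homotopy invariance in dimension 9. In dimension 10, Mills [20] showed that homotopy $\mathbb CP^5$'s are almost complex. In the other direction, Kahn [15] showed that being almost complex is not an oriented homotopy invariant in dimensions $8k$. Sutherland, as reported in [11], found homotopy equivalent 17–manifolds of which only one is stably complex. We know of no earlier examples that were shown to be homeomorphic.

Here we answer both questions in all dimensions. Existence of a stable complex, almost complex or contact structure is a topological invariant precisely in dimensions $\le16$ (Theorem 7). Among the counterexamples is a smoothing, with no almost complex structure, of the product of a Grassmannian and an elliptic curve. Homotopy invariance holds precisely in dimensions $\le11$ for stable complex and contact structures, and in dimensions $2,4,6,10$ for almost complex structures (Theorem 8).

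We do not compute the obstructions of either manifold. Homotopy equivalent manifolds have the same Spivak fibration, so the difference of their tangent bundles comes from $G/O$. For homeomorphic manifolds it comes from $TOP/O$. We show that the universal difference is stably complex over the 10–skeleton of $G/O$ and the 14–skeleton of $TOP/O$ (Proposition 1). Fundamental classes account for the remaining dimensions (Proposition 2), and Examples 3 and 4 show that the ranges are sharp. Almost complex 10–manifolds need a further argument, which uses the Kervaire invariant (Proposition 6).

## 2 Comparing complex structures

Manifolds will be smooth, closed and connected, complexes will be finite, and contact structures will be cooriented. We write $\tau_M\in\widetilde{KO}(M)$ for the stable tangent bundle, $r$ for realification and $\xi_{\mathbb C}$ for the complexification of $\xi$. A stable bundle is *$J$–trivial* if its spherical fibration is stably trivial. We use the following results.

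**(A)** For $\zeta\in KO(X)$ and large $e$, the class $3^e(\psi^3\zeta-\zeta)$ is $J$–trivial. Conversely, every $J$–trivial class has an odd multiple of the form $\psi^3\zeta-\zeta$ with $\zeta$ orientable. These are the Adams conjecture and a consequence of Sullivan's 2–local splitting $G/O\simeq BSO\times\operatorname{cok}J$; see [5] and [18, Chapter 5].

**(B)** An oriented $2m$–manifold is almost complex if and only if it has a stable complex structure with $c_m[M]=\chi(M)$ [22].

**(C)** An odd dimensional manifold has a contact structure if and only if it is stably complex [6], [8, Lemma 2.17].

Let $\eta$ generate $\pi_1KO$. By the Bott exact sequence
$$K^0(X)\xrightarrow{\ r\ }KO^0(X)\xrightarrow{\ \eta\ }KO^{-1}(X)\xrightarrow{\ \otimes\mathbb C\ }K^{-1}(X),$$
a stable bundle $\xi$ is complex if and only if $\eta\xi=0$. The sequence also exists in other degrees and with coefficients. Since $2\eta=0$, statement (A) leads us to the additive operation
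$$\theta(\zeta)=\eta(\psi^3\zeta-\zeta).$$

In any cohomology theory, let $F^p$ consist of the classes that vanish on the $(p-1)$–skeleton. This filtration is multiplicative and is preserved by stable maps. A class in $F^pKO^{-j}(X)$ has a *leading term* in $H^p(X;\pi_{p+j}KO)$, defined modulo the differentials of the Atiyah–Hirzebruch spectral sequence. The Bott groups give $F^5=F^8$ in $KO^0$ and $F^{12}=F^{15}$ in $KO^{-1}$.

**Proposition 1** *Let $\zeta\in\widetilde{KO}(X)$.*

(a) *We have $\theta(\zeta)\in F^{11}$.*

(b) *If $X$ is 2–connected and $2H^4(X;\mathbb Z)=0$, then $\theta(\zeta)\in F^{15}$.*

**Proof** Since $\theta(\zeta)$ is 2–torsion, we may localize at 2. Classifying spaces are understood to be replaced by high dimensional finite approximations.

(a) First let $y=W-3$, where $W$ is the universal bundle over $BSO(3)$. Its character is $z+z^{-1}-2$, so
$$\psi^3y-y=y^3+6y^2+8y. \tag{1}$$
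Thus $\theta(y)=\eta y\cdot y^2$. As $BSO(3)$ is simply connected, $\eta y\in F^3$ and $y^2\in F^4$. The leading term of $y^2$ lies in $H^4(BSO(3);\mathbb Z)\cong\mathbb Z$, and it vanishes because the Chern character of $y_{\mathbb C}^2$ begins in degree 8. Hence $y^2\in F^8$ and $\theta(y)\in F^{11}$. Since $\psi^3$ fixes real line bundles, it follows that $\theta(V)=\theta(V\oplus\det V)\in F^{11}$ for every 2–plane bundle $V$.

For a bundle $E$ of rank $2m$ we use the reduction of Becker and Gottlieb [5]. Let $\pi\colon X'\to X$ be the associated bundle with fiber $O(2m)/(\Sigma_m\wr O(2))$. This fiber has Euler characteristic 1, so $\pi$ has a stable section. It therefore suffices to treat $\pi^*E$. This is the direct image $t(V)$ of a 2–plane bundle under an $m$–fold covering. The direct image $t$ is induced by a stable map, the transfer [1, Chapter 4], and $\psi^3$ is a stable operation on $KO_{(2)}$. Hence $\theta(tV)=t\,\theta(V)\in F^{11}$.

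(b) We first show that $F^{11}/F^{12}$ in $KO^{-1}(B\mathrm{Spin})$ is generated by $\eta\zeta^2$, where $\zeta$ is the universal class. Let $\beta$ be the integral Bockstein. The group $H^{10}(B\mathrm{Spin};\mathbb Z_2)$ has basis $w_4w_6,\ w_{10}$, and $Sq^1$ is injective on it. Thus the finite group $H^{11}(B\mathrm{Spin};\mathbb Z)$ is generated by $\beta(w_4w_6)$ and $\beta w_{10}$. The second class is $\beta Sq^2w_8$, so it is hit by the differential $d_3=\beta Sq^2$.

The leading term of $\zeta$ is a generator $a$ of $H^4(B\mathrm{Spin};\mathbb Z)$, which reduces to $w_4$. The class $\eta\zeta$ lies in $F^7$. Its leading term is the nonzero element $\beta w_6$ of $H^7(B\mathrm{Spin};\mathbb Z)\cong\mathbb Z_2$, since otherwise $\zeta$ would be complex over the 7–skeleton, forcing $\beta w_6=0$. The product $\pi_4KO\otimes\pi_8KO\to\pi_{12}KO$ is an isomorphism. So $\eta\zeta^2$ has leading term $a\,\beta w_6=\beta(w_4w_6)$, as required.

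Every class on $X$ is spin. By (a), it now suffices to show that $\zeta^2$ is divisible by 2 on the 11–skeleton of $X$. The hypotheses give $2\zeta\in F^8$, so $2\zeta$ lifts to the 7–connected cover $BO\langle8\rangle$. The generator $b\colon S^8\to BO\langle8\rangle$ is an 11–connected map. Hence, on the 11–skeleton, $2\zeta=g^*b$ for some map $g$ to $S^8$. From $\psi^2b=16b$ we get $\lambda^2b=-8b$, and so
$$\zeta^2=\lambda^2(2\zeta)-2\lambda^2\zeta=-8g^*b-2\lambda^2\zeta .\qquad\square$$

The last step is modeled on the quadratic formula for mod 2 indices in [12].

**Proposition 2** *Let $M$ and $M'$ be $n$–manifolds, with $M$ stably complex.*

(a) *If $n\le11$ and $f\colon M\to M'$ is a homotopy equivalence, then $M'$ is stably complex.*

(b) *If $n\le16$ and $f\colon M\to M'$ is a homeomorphism, then $M'$ has a stable complex structure whose rational Chern classes pull back to those of $M$.*

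**Proof** Put $\xi=f^*\tau_{M'}-\tau_M$.

(a) The class $\xi$ is $J$–trivial [4], so $\eta\xi\in F^{11}$ by (A) and Proposition 1. This group is zero if $n\le10$. If $n=11$, it is a quotient of $H^{11}(M;\mathbb Z)\cong\mathbb Z$ and is rationally nonzero, so it is torsion free. In either case $\eta\xi=0$.

(b) We must show that $\xi$ is the realification of a torsion class. Since $f$ preserves topological tangent bundles, $\xi$ comes from a map $M\to TOP/O$. The space $TOP/O$ is 2–connected, with finite homotopy groups and $\pi_3\cong\mathbb Z_2$ [16]. Take a homology decomposition $A_3\subset A_4\subset\cdots$ of it. Thus $A_j$ is a 2–connected complex of dimension $\le j+1$ with finite reduced homology, and $A_j\to TOP/O$ is $j$–connected. We may assume that $M$ maps into $A_{16}$, with its 13–skeleton mapping into $A_{13}$.

On each $A_j$ the Bockstein
$$\delta\colon\widetilde{KO}{}^{\,i-1}(A_j;\mathbb Q/\mathbb Z)\to\widetilde{KO}{}^{\,i}(A_j)$$
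is an isomorphism. Write the universal bundle over $A_{16}$ as $\delta\hat\xi$. This bundle is $J$–trivial, and $H^4(A_{13};\mathbb Z)\cong\mathbb Z_2$. By (A) and Proposition 1(b), the class $\eta\,\delta\hat\xi$ vanishes on $A_{13}$, and hence so does $\eta\hat\xi$. Pulling back to $M$, we obtain
$$\xi=\delta\hat\xi,\qquad v=\eta\hat\xi\in F^{14}KO^{-2}(M;\mathbb Q/\mathbb Z),\qquad v_{\mathbb C}=0 .$$

We claim that $v=0$. For $i=15,16,17,18$ the groups $\pi_i(KO;\mathbb Q/\mathbb Z)$ are $0,\ \mathbb Q/\mathbb Z,\ 0,\ \mathbb Z_2$. By the Bott sequence, complexification is injective on them.

Suppose that $N\subset M$ is a stably complex submanifold of dimension $d=14$ or $16$, and that $v|N$ is pulled back from $u\in\pi_{d+2}(KO;\mathbb Q/\mathbb Z)$ by the collapse $N\to S^d$. Evaluating $v_{\mathbb C}$ on the $K$–theory fundamental class of $N$ gives $u_{\mathbb C}=0$, and so $u=0$.

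Every class in $H_{14}(M;\mathbb Z)$ is represented by a submanifold with oriented normal bundle of rank $\le2$, and such a submanifold is stably complex. The preceding paragraph, applied to its components, shows that the leading term of $v$ in
$$H^{14}(M;\mathbb Q/\mathbb Z)=\operatorname{Hom}(H_{14}(M;\mathbb Z),\mathbb Q/\mathbb Z)$$
is zero. Hence $v\in F^{16}$. This proves the claim for $n\le15$. For $n=16$, apply the same paragraph to $N=M$.

Exactness now gives $\hat\xi=r\hat\omega$ with $\hat\omega\in K^{-1}(M;\mathbb Q/\mathbb Z)$. Then $\xi=r(\delta\hat\omega)$, and $\delta\hat\omega$ is torsion. $\square$

To construct exotic smoothings, let $X$ be a connected complex with only even dimensional cells. Take $\zeta\in\widetilde{KO}(X)$, and let $\mu$ generate $\widetilde{KO}(S^1)\cong\mathbb Z_2$. The class
$$\xi=\mu\wedge(\psi^3\zeta-\zeta)=(\psi^3-1)(\mu\wedge\zeta)\in\widetilde{KO}(S^1\wedge X)$$
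is killed by 2, so by (A) it lifts to $G/O$. Every map $S^1\wedge X\to G/PL$ is nullhomotopic, because the odd homotopy groups of $G/PL$ vanish [18]. Thus $\xi$ lifts to $PL/O$.

Given a map $g\colon M\to S^1\wedge X$, smoothing theory [14] now provides a manifold $M'$, PL homeomorphic to $M$, with $\tau_{M'}=\tau_M+g^*\xi$. Suppose that $M$ is stably complex and spin, has dimension $8m+1$, and satisfies
$$\langle g^*\xi,[M]\rangle\ne0\quad\text{in }\pi_{8m+1}KO. \tag{2}$$
Multiplication by $\eta$ is injective on this group, so $\eta\tau_{M'}=\eta g^*\xi\neq0$. Therefore $M'$ is not stably complex.

**Examples 3** (a) Let $X=S^8\cup e^{16}$ be the Cayley plane, and let $\zeta$ restrict to a generator on $S^8$. Then $\zeta^2$ is the pullback of a generator of $\widetilde{KO}(S^{16})$, and $\zeta,\zeta^2$ form a basis of $\widetilde{KO}(X)$. As in [2], write
$$\psi^2\zeta=16\zeta+s\zeta^2,\qquad \psi^3\zeta=81\zeta+t\zeta^2 .$$
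Here $s$ is odd, since $\psi^2\zeta\equiv\zeta^2$ mod 2. The relation $\psi^2\psi^3=\psi^3\psi^2$ gives $240t=6480s$, so $t=27s$ is odd. Hence $\xi=\mu\wedge\zeta^2$ is the pullback of the generator of $\widetilde{KO}(S^{17})$.

Since $\Omega_7^{SU}=0$ [10], there is an $SU$–manifold $M^{17}$ with a degree one map to $S^1\wedge X=S^9\cup e^{17}$. After surgery we may assume that $M$ is simply connected. It satisfies (2). Thus $M$ is stably complex, but is PL homeomorphic to a manifold that is not.

(b) Let $X=U(8)/(U(2)\times U(6))$ be the Grassmannian of 2–planes in $\mathbb C^8$, a spin 24–manifold. Let $W_j$ be the real bundle associated to the irreducible $(2j+1)$–dimensional representation of $PU(2)=SO(3)$. For $\zeta=W_1-3$ we have
$$\psi^3\zeta-\zeta=W_3-W_2-W_1+W_0 .$$
By Bott's theorem [7], the index of the Dirac operator twisted by $W_j$ is determined by the weight
$$\left(j+\tfrac12,\,-j-\tfrac12,\ \tfrac52,\tfrac32,\tfrac12,-\tfrac12,-\tfrac32,-\tfrac52\right).$$
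For $j=0,1,2$ this weight is singular, so the index is 0. For $j=3$ it is a permutation of the half sum of the positive roots of $U(8)$, so the index is $\pm1$. Hence $\langle\psi^3\zeta-\zeta,[X]\rangle$ generates $\pi_{24}KO$, and (2) holds for $M=S^1\times X$.

**Examples 4** (a) Let $D$ be the Dold manifold $(S^2\times\mathbb CP^5)/(x,z)\sim(-x,\bar z)$. It is an orientable 12–manifold that fibers over $\mathbb RP^2$. The Hopf bundle $H$ descends to a 2–plane bundle $V$ on $D$. If $\ell$ is the line bundle of the double cover, then $TD\oplus\ell\oplus\mathbb R^2\cong3\ell\oplus6V$. So $D$ has the stable complex structure $(\ell\oplus3V)_{\mathbb C}$.

Choose $e$ so that $\xi=3^e(\psi^3V-V)$ is $J$–trivial. We claim that $\xi$ is not stably complex. By [21],
$$KO(\mathbb CP^5)=\mathbb Z[y]/(2y^3,y^4),\qquad y=rH-2 .$$
Suppose that $\xi=r\omega$. The restriction of $\omega$ to the fiber $\mathbb CP^5$ is invariant under the monodromy $H\mapsto H^{-1}$, so its Chern character lies in degrees divisible by 4. Subtracting leading terms shows that it is an integral combination of $1,y_{\mathbb C},y_{\mathbb C}^2$. Thus $\xi|\mathbb CP^5$ is divisible by 2. But formula (1) also holds for this $y$, and gives $\xi|\mathbb CP^5\equiv y^3\not\equiv0$ mod 2. This proves the claim.

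A lift of $\xi$ to $G/O$ determines a degree one normal map to $D$, whose domain has tangent bundle pulled back from $\tau_D\pm\xi$. The surgery obstruction lies in $L_{12}(\mathbb Z[\mathbb Z_2])\cong\mathbb Z\oplus\mathbb Z$. It is detected by the differences of the signatures of the two manifolds and of their double covers [23, Chapter 13A]. All these signatures vanish by the signature theorem, because on $S^2\times\mathbb CP^5$ both $\tau_D$ and $\xi$ come from $\mathbb CP^5$. We obtain a manifold $D'$ that is homotopy equivalent to $D$ and is not stably complex.

(b) The following version of Kahn's phenomenon [15] does not depend on orientations. Pull back $k$ times a generator of $\pi_4(G/O)$ from each factor of $S^4\times S^4$, and add the results. The surgery obstruction is proportional to $k^2$. For a suitable $k\ne0$ it can be canceled by an element of $\pi_8(G/O)$, since $\pi_8(G/O)\to L_8(\mathbb Z)$ has finite cokernel. This gives $N\simeq S^4\times S^4$ with $p_1^2\ne0$.

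The manifold $(S^4\times S^4)\,\#\,2(S^1\times S^7)$ is stably parallelizable with $\chi=0$, so it is almost complex by (B). An almost complex structure on $N\,\#\,2(S^1\times S^7)$ would have $c_1=c_3=c_4=0$. Then $p_1=-2c_2$ and $p_2=c_2^2$, and the signature theorem would give $0=7p_2-p_1^2=3c_2^2$. This contradicts $p_1^2\ne0$.

To treat almost complex structures in dimension 10, we need the homotopy invariance of one $KO$–characteristic number. This is essentially the 10–dimensional case of Klaus's theorem on the Ochanine invariant [17]. We include a direct proof.

**Lemma 5** *For a spin 10–manifold $M$, put $\kappa(M)=\langle\tau_M,[M]\rangle\in\pi_{10}KO\cong\mathbb Z_2$. If $M'$ is homotopy equivalent to $M$, it has a spin structure with $\kappa(M')=\kappa(M)$.*

**Proof** Transport the spin structure through the Spivak fibrations, as in [13, Theorem 5]. The conjugate of $Sq^6$ is $Sq^4Sq^2$, which annihilates the Thom class of the universal spin spherical fibration. Brown's construction [9] therefore applies. After one universal choice, it assigns to each spin Poincaré complex of dimension 10 a function $\varphi\colon H^5(\,\cdot\,;\mathbb Z_2)\to\mathbb Z_4$ with
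$$\varphi(x+x')=\varphi(x)+\varphi(x')+2\,x\cdot x'.$$
The Brown invariant of $\varphi$ defines a homomorphism $\Psi\colon\Omega^{\rm Spin}_{10}\to\mathbb Z_8$, and $\Psi(M')=\Psi(M)$. The number $w_4w_6$ is also a homotopy invariant. It thus suffices to prove that $\Psi=4\kappa$ on the kernel of $w_4w_6$.

The group $\Omega_{10}^{\rm Spin}$ has order 8, and $w_4w_6$ is nonzero on it [3]. Its kernel contains a homotopy sphere $\Sigma$ with nonzero $\alpha$–invariant, for which $\kappa=\Psi=0$. It also contains $Y=\mathbb HP^2\times T^2$, where $T^2$ has the nonbounding spin structure.

On $\mathbb HP^2$ we have $\hat A=0$, and the Dirac index twisted by the tangent bundle is $24\hat A-\operatorname{sign}=-1$. Hence $\kappa(Y)=1$, so $\Sigma$ and $Y$ generate the kernel. The group $SL_2(\mathbb Z)$ acts on $Y$ preserving the spin structure, and is transitive on the three nonzero elements of $H^5(Y;\mathbb Z_2)$. So $\varphi$ is constant on them, and the displayed formula forces the value 2. Therefore $\Psi(Y)=4$. $\square$

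**Proposition 6** *A 10–manifold that is homotopy equivalent to an almost complex manifold is almost complex.*

**Proof** Let $f\colon M\to M'$ be a homotopy equivalence, which we use to identify cohomology and $K$–theory. Let $T\in\widetilde K(M)$ be the class of an almost complex structure, with Chern classes $c_i$. Put $\xi=\tau_{M'}-\tau_M$. Top dimensional classes will be identified with numbers. For $\omega\in\widetilde K(M)$ with $r\omega=\xi$, set
$$\Delta(\omega)=c_5(T+\omega)-c_5(T).$$
Such classes exist by Proposition 2(a). By (B), we need one with $\Delta(\omega)=0$.

Adding the pullback of a generator of $\widetilde K(S^{10})$ changes $\Delta$ by $\pm24$, and twice this class lies in $\ker r$. So it suffices to arrange $\Delta\equiv0$ mod 48. Now $\Delta$ is a polynomial function on a coset of $\ker r$. By the Chinese remainder theorem, it is enough to solve $\Delta\equiv0$ mod 3 with a 3–local class $\omega$, and $\Delta\equiv0$ mod 16 with a 2–local one.

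At 3, take $\omega=\frac12\xi_{\mathbb C}$. The Pontryagin classes of a $J$–trivial bundle vanish mod 3, by Wu's formula for the reduced powers of its Thom class. Modulo torsion, the total Chern class satisfies $c(\omega)^2=1-p_1(\xi)+p_2(\xi)$. Hence $\Delta(\omega)\equiv0$ mod 3.

Now localize at 2. By (A), $\xi=\psi^3\zeta-\zeta$ with $\zeta$ orientable and of virtual dimension 0. Put $p=p_1(\zeta)$ and $p'=p_2(\zeta)$. By Proposition 1(a), we can choose $\omega$ to be pulled back from the 10–skeleton of $BSO$, which has no rational cohomology in degrees 2 and 6. Since $\omega+\bar\omega=\xi_{\mathbb C}$, we obtain
$$ch_1\omega=ch_3\omega=0,\qquad ch_2\omega=4p,\qquad ch_4\omega=\tfrac{10}3(p^2-2p').$$
Newton's formulas then give
$$\Delta(\omega)=-4c_3p+c_1(40p'-12p^2)+24\,ch_5\omega. \tag{3}$$

The Wu class $v_6=c_1c_2$ mod 2 vanishes on a 10–manifold. Also, $Sq^2p=(Sq^1w_2(\zeta))^2$ is the reduction of an integral torsion class, so it pairs trivially with integral classes. Using $Sq^2c_2=c_3+c_1c_2$, we find that mod 2
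$$c_3p\equiv Sq^2(c_2p)\equiv c_1c_2p\equiv0,\qquad c_1p^2\equiv Sq^2(p^2)\equiv0 .$$
The Riemann–Roch number
$$ch(\omega)\operatorname{td}(T)=ch_5\omega+\tfrac53c_1(p^2-2p')+\tfrac16c_1c_2p$$
is a 2–local integer, and hence so is $ch_5\omega$. Thus (3) gives $\Delta(\omega)\equiv0$ mod 8.

If $M$ is not spin, then $Sq^2$ maps onto $H^{10}(M;\mathbb Z_2)$. The generator of $\widetilde{KO}(S^{10})$ therefore pulls back to zero on $M$. In this case we can change $\Delta$ by 24, and we are done.

If $M$ is spin, write $c_1=2l$, and let $L$ be the line bundle with Chern class $l$. Consider the differences of Dirac indices
$$I=\hat A(M')\,ch(T+\omega)-\hat A(M)\,ch(T),\qquad I'=\big(\hat A(M')-\hat A(M)\big)e^l .$$
Both are 2–local integers. Since $r\colon\pi_{10}K\to\pi_{10}KO$ is onto, the two terms of $I$ reduce mod 2 to $\kappa(M')$ and $\kappa(M)$, for any spin structures. So $I$ is even by Lemma 5.

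We have $p_1(M')=p_1(M)+8p$. The terms involving the degree 8 part of $\hat A$ cancel in $I-2I'$, leaving
$$I-2I'=ch_5\omega-\tfrac13\,p\,ch_3T+\tfrac19\,l^3p,\qquad ch_3T=\tfrac43l^3-lc_2+\tfrac12c_3 .$$
Substitution in (3) gives
$$\Delta(\omega)=24I-48I'-8lc_2p-24lp^2+80lp'+8l^3p .$$
Since $v_4=c_2$ mod 2, we have $c_2lp\equiv Sq^4(lp)\equiv lp^2$ mod 2. Hence $\Delta(\omega)\equiv8l^3p$ mod 16.

Finally, let $\gamma=(L-1)\zeta_{\mathbb C}$, whose Chern character begins with $lp$. The class $\gamma-\bar\gamma$ lies in $\ker r$, and has total rational Chern class $1+4lp+48\,ch_5\gamma$. Adding it to $\omega$ changes $\Delta$ by
$$4lp\,c_2(T+\omega)+48\,ch_5\gamma=48\,\hat A(M')\,ch(\gamma)+8l^3p,$$
where we have used $p_1(M')=4l^2-2c_2(T+\omega)$. The resulting class has $\Delta\equiv0$ mod 16. $\square$

**Theorem 7** *Let $M$ and $M'$ be homeomorphic closed smooth manifolds of dimension $n\le16$. If $M$ admits a stable complex structure, an almost complex structure or a contact structure, then so does $M'$.*

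*For each $n\ge17$ there are PL homeomorphic closed smooth $n$–manifolds $M$ and $M'$ such that $M$ is almost complex ($n$ even) or contact ($n$ odd), while $M'$ is not stably complex. For $n\ne18$ they can be chosen simply connected. For even $n\ge26$ one can instead choose $M$ to be a complex projective manifold.*

**Proof** The first assertion follows from Proposition 2(b), together with (B) and (C).

For the second, use the pair of Example 3(a), multiplied by $S^{n-17}$ if $n>17$. A product is not stably complex if one of its factors is not, so $M'$ has the required property. For odd $n$, the manifold $M$ is contact by (C). For even $n$, its Euler characteristic and top Chern class both vanish, so (B) applies.

For the last assertion, multiply the pair of Example 3(b) by the torus $T^{n-25}$. Then $M$ is the product of a Grassmannian and an abelian variety. $\square$

**Theorem 8** *For closed smooth $n$–manifolds, the existence of a stable complex structure is a homotopy invariant if and only if $n\le11$. For odd $n$, the same holds for contact structures. For even $n>0$, the existence of an almost complex structure is a homotopy invariant if and only if $n\in\{2,4,6,10\}$.*

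**Proof** Proposition 2(a) and (C) give invariance for stable complex and contact structures when $n\le11$. The pair $D,D'$ of Example 4(a) and its products with spheres give counterexamples for all $n\ge12$.

For almost complex structures, invariance in dimensions 2, 4 and 6 is classical. The respective criteria on an oriented manifold are: no condition; an integral lift of $w_2$ with square $2\chi+3\operatorname{sign}$; and $W_3=0$. Dimension 8 is Example 4(b), and dimension 10 is Proposition 6.

In dimension 12 we have $\chi(D)=6$, and $c_6=0$ for the structure of Example 4(a). So $D\,\#\,3(S^1\times S^{11})$ is almost complex by (B). A stable complex structure on $D'\,\#\,3(S^1\times S^{11})$ would give one on $D'$ minus a disk. This would extend over $D'$ because $\pi_{11}(SO/U)=0$, a contradiction. For even $n\ge14$, multiply $D$ and $D'$ by $S^1\times S^{n-13}$ and apply (B). $\square$

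**Remarks** (a) The bound in Proposition 1(a) is sharp. The claim in Example 4(a) uses only the monodromy of the fiber, so it already holds on the 11–dimensional mapping torus of conjugation on $\mathbb CP^5$.

(b) The last assertion of Theorem 7 shows that the existence of a symplectic structure, and of a complex structure, depends on the smoothing in every even dimension $\ge26$. The positive results above concern almost complex structures and do not assert integrability.
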